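\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cnt}{\mathit{count}}

\title{Fully dynamic Maximal Independent Set\\ without degree classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta and Khan [arXiv18, SOSA21] showed that a maximal independent set (MIS) of a fully dynamic graph can be maintained deterministically in $O(\min\{\Delta,m^{2/3}\})$ amortized time per update, where $m$ is the number of edges and $\Delta$ is the maximum degree. Their main theorem also states that an update changes the MIS by $O(1)$ vertices in the amortized sense, although their argument bounds only the time.

We give a short, self-contained proof of the whole statement. The algorithm counts MIS neighbours lazily. Once the counting has cost as much as reading the graph, it runs one greedy scan and keeps the larger of two independent sets. It has no degree classes and no parameters, and a single procedure handles all four kinds of edge and vertex updates.
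\end{abstract}

\section{Introduction}
A dynamic graph algorithm keeps a solution up to date while edges and vertices are inserted and deleted. It is judged by the time it spends on an update and by how much it changes the solution. We consider both measures for maximal independent sets.

Let $G=(V,E)$ be a simple undirected graph. A set $\M\subseteq V$ is a \emph{maximal independent set} (MIS) if no edge joins two of its vertices and every other vertex has a neighbour in $\M$. An \emph{adjustment} is the entry of a vertex into $\M$ or its removal from $\M$.

\subsection*{Fully Dynamic Maximal Independent Set}
Assadi et al.~\cite{AOSS18} observed that storing at each vertex the number of its neighbours in $\M$ gives $O(\Delta)$ amortized update time. We call this the \emph{counter algorithm}. Using four degree classes and information on two-hop neighbourhoods, they obtained $O(\min\{\Delta,m^{3/4}\})$ time with $O(1)$ amortized adjustments. Gupta and Khan~\cite{GK18} lowered the time to $O(\min\{\Delta,m^{2/3}\})$, and Du and Zhang~\cite{DZ18} independently obtained $O(m^{2/3}\sqrt{\log m})$. Gupta, Khan and Surendra~\cite{GKS26} later gave a second $O(m^{2/3})$ algorithm for edge updates, which avoids rebuilding. This remains the best deterministic bound in terms of $m$. Randomization gives polylogarithmic time against an oblivious adversary~\cite{BDHSS19,CZ19} and $\widetilde O(m^{5/8})$ time against an adaptive one~\cite{CFZ26}.

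The algorithm of~\cite{GK18} runs the counter algorithm on the \emph{light} vertices, of degree below $m^{2/3}$, and recomputes the solution on the \emph{heavy} vertices after every update. Vertices have to move between the two classes as degrees change, and the threshold has to be reset as $m$ changes. Moreover, one light vertex can displace $\Theta(m^{1/3})$ heavy vertices each time it enters $\M$. Thus, while Theorem~1.1 of~\cite{GK18} asserts $O(1)$ amortized adjustments, Section~4 of that paper proves and restates only the time bound. We prove both bounds, and we know of no earlier proof of the two together.

\begin{theorem}[Fully dynamic MIS]\label{thm:main}
Let a graph start without edges and undergo $T$ insertions and deletions of edges or vertices. Suppose that it never has more than $m\ge1$ edges or a degree above $\Delta\ge1$. A deterministic algorithm, which knows none of these quantities, maintains an MIS with at most $4T$ adjustments in total time $O(T\min\{\Delta,m^{2/3}\}+L)$, where $L$ is the number of edges that arrive together with inserted vertices.
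\end{theorem}

\noindent\textbf{Remark:}
The term $L\le T\Delta$ is the time needed to read the inserted vertices, which~\cite{GK18} also pays. Apart from it, an update costs $O(\min\{\Delta,m^{2/3}\})$ amortized time. The edgeless start is the convention of~\cite{AOSS18,DZ18,CFZ26}, and any other initial graph can be loaded by one insertion per vertex. When edges arrive one at a time, $m$ may also be read as the \emph{current} number of edges (Theorem~\ref{thm:current}).

\medskip
The proof uses no outside result, but several of its ideas have earlier sources.
\begin{enumerate}
\item \textbf{Paying with the growth of $\M$.} Assadi et al.~\cite{AOSS18} and Onak et al.~\cite{OSSW18} remove several vertices from $\M$ only in order to add more, and charge the work to $|V\setminus\M|$. We use the same potential.
\item \textbf{Phases and lazy counts.} The randomized algorithms of~\cite{AOSS19} work in phases and run the counter algorithm on the vertices not dominated by a fixed independent set. Du and Zhang~\cite{DZ18} also work in phases. Withholding count updates appears in~\cite{AOSS18,GK18,KK26}, and the candidate set of~\cite{CFZ26} plays a role similar to our active vertices.
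\item \textbf{Greedy selection by degree.} Scanning vertices by increasing degree is a classical way to attain the Tur\'an and Caro--Wei bounds on the size of an independent set (see~\cite{BHR18} for these bounds).
\end{enumerate}
What we add is the rule that ends a phase by the work done in it and then keeps the larger of two solutions. This rule replaces the degree classes and yields all the bounds at once.

\section{Overview}
The counter algorithm is slow when a vertex of large degree repeatedly enters and leaves $\M$, informing all its neighbours each time. However, a neighbour needs no such news while it is dominated by a vertex of $\M$ that no update has touched. We therefore work in phases and run the counter algorithm only on the \emph{active} vertices: those touched in the current phase, and those left without an untouched dominator. A phase ends when the counter algorithm has done about $m$ work, so the whole phase costs $O(m)$.

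It remains to pay for the phase. If $O(m^{2/3})$ vertices are active, each change to $\M$ costs $O(m^{2/3})$, so the phase contains $\Omega(m^{1/3})$ changes. If many more are active, most of them have degree below $m^{1/3}$, and a greedy scan finds $\Omega(m^{1/3})$ independent vertices among them. We switch to these if that makes $\M$ larger. Either way, the phase sees $\Omega(m^{1/3})$ updates or additions to $\M$. An update takes at most one vertex out of $\M$, so the additions can be charged to the updates.

\section{Algorithm for Fully Dynamic MIS}\label{sec:alg}
We keep a set $U$ of \emph{active} vertices and the adjacency lists of $H=G[U]$. The vertices of $\M\setminus U$ are called \emph{frozen}. Each vertex $v$ stores
\[
\cnt(v)=\begin{cases}
\text{the number of its neighbours in $\M$}, & \text{if $v$ is active},\\
\text{the number of its frozen neighbours}, & \text{otherwise}.
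\end{cases}
\]
We also keep an integer $W$ that measures work. Initially $\M=V$, and every phase begins with $U=\emptyset$ and $W=0$. Two operations preserve the meaning of the counts.
\begin{itemize}
\item To \emph{activate} $v$, put it in $U$ and scan its neighbours in $G$. The scan adds the edges of $v$ to $H$, recomputes $\cnt(v)$ and, if $v\in\M$, decrements the counts of its inactive neighbours.
\item To \emph{flip} an active vertex $v$, move it into or out of $\M$, correct the counts of its neighbours in $H$, and add $\deg_H(v)$ to $W$.
\end{itemize}

Every update changes edges at a single vertex $x$, its \emph{centre}. For an edge update we take either endpoint. An inserted vertex is first created as an isolated vertex outside $\M$. The update is processed as follows.
\begin{enumerate}
\item Activate $x$ if it is inactive. If $x\in\M$, flip it out.
\item Change the edges at $x$ in $G$ and $H$, and correct $\cnt(x)$. Since $x\notin\M$, no other count changes. Discard $x$ if it is being deleted.
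\item While some $v\notin\M$ has $\cnt(v)=0$, activate $v$ if it is inactive, and otherwise flip it in.
\item If $W\ge|E|$, end the phase. Scan the active vertices by nondecreasing degree in $G$, and put each into a new set $I$ unless it has a neighbour that is frozen or already in $I$. If $|I|>|\M\cap U|$, replace $\M\cap U$ by $I$. Then reset $U=\emptyset$ and $W=0$, and correct the counts.
\end{enumerate}

\subsubsection*{Correctness}
Steps 1--3 keep $\M$ independent, because edges are inserted only at a vertex outside $\M$, and a vertex is flipped in only when it has no neighbour in $\M$. Step~3 activates and flips each vertex at most once. When it stops, every vertex outside $\M$ has a positive count, so $\M$ is an MIS. In particular, every inactive vertex is then frozen or has a frozen neighbour. Hence the frozen vertices together with $I$ also form an MIS, and Step~4 is correct whichever set it keeps.

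\subsubsection*{Implementation Details}
Adjacency lists are doubly linked, and an edge to be deleted is given by a pointer to its record. Setting up the initial isolated vertices takes $O(1)$ time each. For Step~3, we queue a vertex when it is a centre, when it is activated, and when its count drops to zero, skipping entries that no longer qualify. Thus activating $v$ takes $O(1+\deg_G(v))$ time and flipping it takes $O(1+\deg_H(v))$ time. Step~4 takes $O(1+|U|+|E|)$ time with bucket sort, since only the active vertices and their neighbours need new counts.

\section{Analysis}
If the last update does not end a phase, we imagine that the phase is ended anyway, which only adds time and adjustments. For a given phase, let
\begin{itemize}
\item $t$ be its number of updates,
\item $p$ be its number of flips into $\M$,
\item $g\ge0$ be the amount by which its final step enlarges $\M$, and
\item $\mu$ be the number of edges at its end.
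\end{itemize}
Put $a=t+p+g$. A phase has at most $t+p\le a$ flips, and every phase except possibly the last ends with $W\ge\mu$.

\subsubsection*{Adjustments}
The number $|V\setminus\M|$ starts at zero and rises by at most one per update. Each flip into $\M$ lowers it by one, and the end of a phase lowers it by $g$. Summing over the phases,
\begin{equation}\label{eq:total}
\sum(p+g)\le T \qquad\text{and so}\qquad \sum a\le 2T.
\end{equation}
A frozen vertex is activated only as a centre, and is then flipped out at once. So when $I$ is computed, every vertex of $\M\cap U$ has been flipped in during the phase. This gives
\begin{equation}\label{eq:I}
|\M\cap U|\le p \qquad\text{and}\qquad |I|\le |\M\cap U|+g\le p+g.
\end{equation}
Hence a phase makes at most $t+p$ adjustments by flips and at most $2p+g$ in Step~4. By~\eqref{eq:total}, there are at most $4T$ adjustments in all.

\subsubsection*{Number of active vertices}
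We show that, for every integer $k\ge1$,
\begin{equation}\label{eq:active}
\text{a phase activates at most } ak+2\mu/k \text{ vertices.}
\end{equation}
At most $t$ of these vertices are centres. Any other one, say $v$, was activated in Step~3, when it had no frozen neighbour. It has none when $I$ is computed either, since no vertex becomes frozen before then, and any new edge at $v$ leads to a centre, which is active. So $v$ is in $I$ or is adjacent to a vertex of $I$ scanned before it.

Consider the degrees at the end of the phase. If $\deg_G(v)<k$, then $v$ lies in the closed neighbourhood of a vertex of $I$ of degree below $k$. There are at most $|I|k\le(p+g)k$ such vertices, by~\eqref{eq:I}. At most $2\mu/k$ vertices have degree $k$ or more. Adding the three numbers gives~\eqref{eq:active}.

\subsubsection*{Length of a phase}
Consider a phase that ends with $W\ge\mu\ge1$, and let $k=\lceil\mu^{1/3}\rceil\le2\mu^{1/3}$. Each flip adds at most $\Delta$ to $W$, so $\mu\le a\Delta$. If $a\ge k$, then $\mu\le k^3\le ak^2$. If $a<k$, then by~\eqref{eq:active} the graph $H$ never has more than $3k^2$ vertices, so $\mu\le W\le 3ak^2$. Thus every phase except possibly the last satisfies
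\begin{equation}\label{eq:length}
\mu\le 12\,a\min\{\Delta,\mu^{2/3}\},
\end{equation}
the case $\mu=0$ being trivial.

\subsubsection*{Update time}
Suppose that $e$ edges are deleted during a phase. Then $\mu+e$ edges are present at some time in it, counting a reinserted edge as new. By~\eqref{eq:active} with $k=1$, at most $a+2\mu$ vertices are activated, each of them once. So the activations, Step~2 and Step~4 take $O(a+\mu+e)$ time in total. The flips take $O(a+W)$ time. Before the last update of the phase we have $W\le\mu+e$, and that update flips each vertex at most twice. Hence the final value of $W$ is $O(\mu+e)$, and
\begin{equation}\label{eq:time}
\text{a phase takes } O(a+\mu+e) \text{ time.}
\end{equation}

At most $T+L$ edges are ever inserted, which bounds both $\sum e$ and the value of $\mu$ in the last phase. By~\eqref{eq:total} and~\eqref{eq:length}, the other values of $\mu$ sum to at most $24\,T\min\{\Delta,m^{2/3}\}$. Summing~\eqref{eq:time} over the phases completes the proof.

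\begin{mainthm}[Fully dynamic MIS, restated]
Starting without edges, the algorithm of Section~\ref{sec:alg} maintains an MIS through $T$ edge or vertex updates with at most $4T$ adjustments, in total time $O(T\min\{\Delta,m^{2/3}\}+L)$.
\end{mainthm}

\subsection{The current number of edges}
The same algorithm adapts to a graph that grows and shrinks, with no threshold to reset. Suppose that no update adds more than one edge, so that $L\le T$. Let $f(y)=\min\{\Delta,y^{2/3}\}$, and note that $f$ is nondecreasing while $f(y)/y$ is nonincreasing. Let $m_i$ and $r_i$ be the values of $|E|$ and $|V\setminus\M|$ after update $i$, and let $q_i$ be the growth of $\M$ in Steps 3 and~4 of that update. Then $a=\sum(1+q_i)$, the sum being over the updates of the phase.

In a phase with $t<\mu/2$, every $m_i$ is at least $\mu/2$, so $f(\mu)\le2f(m_i)$. In any other phase, $\mu\le2t$. By~\eqref{eq:total}, \eqref{eq:length} and~\eqref{eq:time}, the total time is therefore $O\bigl(T+\sum_i(1+q_i)f(m_i)\bigr)$.

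Every vertex outside $\M$ has its own edge into $\M$, so $r_{i-1}\le m_{i-1}$. This implies $r_{i-1}\bigl(f(m_i)-f(m_{i-1})\bigr)\le f(m_i)$. Indeed, the left side can be positive only if $m_i=m_{i-1}+1$, and then we use $m_{i-1}f(m_i)\le(m_{i-1}+1)f(m_{i-1})$. Since $q_i\le1+r_{i-1}-r_i$, we get
\[
q_if(m_i)\le 2f(m_i)+r_{i-1}f(m_{i-1})-r_if(m_i).
\]
The last two terms telescope and $r_0=0$, so $\sum_i q_if(m_i)\le2\sum_i f(m_i)$. This proves the following.

\begin{theorem}[Current number of edges]\label{thm:current}
If no update adds more than one edge, the total time in Theorem~\ref{thm:main} is $O\bigl(T+\sum_{i=1}^T\min\{\Delta,m_i^{2/3}\}\bigr)$, where $m_i$ is the number of edges after update $i$.
\end{theorem}

\section{Conclusion}
Lazy counts and an occasional greedy scan maintain an MIS in $O(\min\{\Delta,m^{2/3}\})$ amortized time with $O(1)$ amortized adjustments. The exponent $2/3$ appears only in the analysis, where it comes from counting the vertices that a greedy independent set can dominate.

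Two questions remain. Step~4 is global, so it is not clear whether the same bounds can be had in the distributed setting with $O(1)$ amortized rounds. Also, the conditional lower bound of Bernstein et al.~\cite{BBFKS26} for combinatorial algorithms is $m^{1/2-o(1)}$, which leaves room for a faster deterministic algorithm.

\begin{thebibliography}{99}
\small
\bibitem{AOSS18} S.~Assadi, K.~Onak, B.~Schieber and S.~Solomon. Fully dynamic maximal independent set with sublinear update time. STOC 2018. arXiv:1802.09709.

\bibitem{AOSS19} S.~Assadi, K.~Onak, B.~Schieber and S.~Solomon. Fully dynamic maximal independent set with sublinear in $n$ update time. SODA 2019. arXiv:1806.10051.

\bibitem{BDHSS19} S.~Behnezhad, M.~Derakhshan, M.~Hajiaghayi, C.~Stein and M.~Sudan. Fully dynamic maximal independent set with polylogarithmic update time. FOCS 2019. arXiv:1909.03478.

\bibitem{BBFKS26} A.~Bernstein, S.~Bhattacharya, N.~Fischer, P.~Kiss and T.~Saranurak. Separations between oblivious and adaptive adversaries for natural dynamic graph problems. SODA 2026. arXiv:2510.20341.

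\bibitem{BHR18} R.~B.~Boppana, M.~M.~Halld\'orsson and D.~Rawitz. Simple and local independent set approximation. arXiv:1803.00786, 2018.

\bibitem{CZ19} S.~Chechik and T.~Zhang. Fully dynamic maximal independent set in expected poly-log update time. FOCS 2019. arXiv:1909.03445.

\bibitem{CFZ26} H.~Chen, S.~Fan and T.~Zhang. Faster dynamic maximal independent set against adaptive adversaries. arXiv:2611.05932, 2026.

\bibitem{DZ18} Y.~Du and H.~Zhang. Improved algorithms for fully dynamic maximal independent set. arXiv:1804.08908, 2018.

\bibitem{GK18} M.~Gupta and S.~Khan. Simple dynamic algorithms for maximal independent set and other problems. arXiv:1804.01823, 2018. A conference version appeared in SOSA 2021; our section and theorem numbers refer to the preprint.

\bibitem{GKS26} M.~Gupta, S.~Khan and M.~Surendra. Dynamic MIS revisited: incremental, fault tolerant and fully dynamic. SWAT 2026, LIPIcs 370, 21:1--21:11.

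\bibitem{KK26} S.~Khan and A.~Kumar. Dynamic maximal independent set using predictions. arXiv:2610.16637, 2026.

\bibitem{OSSW18} K.~Onak, B.~Schieber, S.~Solomon and N.~Wein. Fully dynamic MIS in uniformly sparse graphs. ICALP 2018. arXiv:1808.10316.
\end{thebibliography}

\end{document}
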